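\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\size}{\mathbf{size}}
\newcommand{\w}{\tilde{w}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A short proof of uniform bounds for a Walsh model]{A short proof of the uniform bounds for a Walsh model of the bilinear Hilbert transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the uniform bounds of Oberlin and Thiele for the quartile form, in the full range of exponents. With one function fixed, the form defines a linear operator. An elementary induction shows that the $L^2$ norm of this operator is at most the supremum of its symbol, and the symbol does not depend on the degeneration parameter. Trees are therefore needed for one function only, and there is no trilinear tree estimate and no multilinear interpolation. The argument also gives a uniform sparse bound.
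\end{abstract}

\maketitle

\section{Introduction}

The bilinear Hilbert transforms are dual to the forms
$$\int_\R p.v.\int_\R f_1(x-\beta_1t)f_2(x-\beta_2t)f_3(x-\beta_3t)\,\frac{dt}{t}\,dx .$$
Lacey and Thiele \cite{LT1,LT2} proved $L^{p_1}\times L^{p_2}\times L^{p_3}$ bounds for distinct $\beta_1,\beta_2,\beta_3$. When $\beta_2=\beta_3$, the form pairs the Hilbert transform of $f_1$ with the product $f_2f_3$. In terms of $\alpha_j=1/p_j$, the open range of exponents common to the two situations is the hexagon
\begin{equation}\label{hexagon}
0<\alpha_1<1,\qquad -1/2<\alpha_2,\alpha_3<1,\qquad \alpha_1+\alpha_2+\alpha_3=1,
\end{equation}
where nonpositive exponents refer to restricted type estimates. Bounds that stay uniform as $\beta_2-\beta_3\to0$ were obtained by Thiele \cite{T2}, Grafakos and Li \cite{GL}, and Li \cite{Li}, and finally in all of (\ref{hexagon}) by Uraltsev and Warchalski \cite{UW}; see also \cite{W}.

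The Walsh model of this problem is due to Thiele \cite{T3}. Oberlin and Thiele \cite{OT} proved uniform bounds for it throughout (\ref{hexagon}). Kova\v{c}, Thiele and Zorin-Kranich \cite{KTZ} recovered this range from estimates for a dyadic triangular Hilbert transform with one structured input, and simplified one step of \cite{OT} along the way. Both proofs rest on a trilinear tree estimate, select trees for all three functions, and treat several regions of exponents before interpolating. The recent bound \cite{OAI} for the dyadic triangular form with general inputs concerns the single point $p_1=p_2=p_3=3$. The purpose of this paper is to reach all of (\ref{hexagon}) by one short argument.

We recall the model. A dyadic rectangle is a product $P=I_P\times\omega_P$ of half-open dyadic intervals in $\R_+$. We write $P_u,P_d,P_{\rm left},P_{\rm right}$ for its upper, lower, left and right halves. Tiles and bitiles are the dyadic rectangles of area one and two. The wave packets of tiles are determined by $w_{I\times[0,1/|I|)}=|I|^{-1/2}1_I$ and the rules
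\begin{equation}\label{recursion}
w_{P_d}=(w_{P_{\rm left}}+w_{P_{\rm right}})/\sqrt2,\qquad
w_{P_u}=(w_{P_{\rm left}}-w_{P_{\rm right}})/\sqrt2
\end{equation}
for bitiles $P$. The function $\w_p=|I_p|^{1/2}w_p$ takes the values $\pm1$ on $I_p$ and vanishes elsewhere. Disjoint tiles have orthogonal wave packets. If a dyadic rectangle $S$ is partitioned into tiles $p$, the projection $\Pi_Sf=\sum_p\ip{f}{w_p}w_p$ does not depend on the partition; see \cite{T1} for these basic facts. Let $2^LS=\{(x,2^L\xi):(x,\xi)\in S\}$. For an integer $L\ge1$ and coefficients $|c_P|\le1$, the quartile form is
$$\Lambda_L(f_1,f_2,f_3)=\sum_P c_P\int \w_{P_d}\,(\Pi_{P_u}f_1)\,(\Pi_{2^LP_d}f_2)\,(\Pi_{2^LP_d}f_3)\,dx ,$$
summed over the bitiles in a strip $\R_+\times[0,2^N)$. All constants below depend only on the exponents, and in particular not on $L$, $N$ or the $c_P$. A subset of $E$ is called major if its measure is at least $|E|/2$.

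We prove the two main theorems of \cite{OT}.

\begin{theorem}\label{main1}
If $1<p_1,p_2,p_3<\infty$ and $1/p_1+1/p_2+1/p_3=1$, then
$$|\Lambda_L(f_1,f_2,f_3)|\le C\|f_1\|_{p_1}\|f_2\|_{p_2}\|f_3\|_{p_3}.$$
\end{theorem}

\begin{theorem}\label{main2}
Suppose that $0<\alpha_1,\alpha_3<1$, $-1/2<\alpha_2\le0$ and $\alpha_1+\alpha_2+\alpha_3=1$. Let $E_1,E_2,E_3\subset\R_+$ have finite positive measure. There is a major subset $E_2'$ of $E_2$, depending only on $E_1$ and $E_2$, such that
$$|\Lambda_L(f_1,f_2,f_3)|\le C|E_1|^{\alpha_1}|E_2|^{\alpha_2}|E_3|^{\alpha_3}$$
whenever $|f_1|\le1_{E_1}$, $|f_2|\le1_{E_2'}$ and $|f_3|\le1_{E_3}$.
\end{theorem}

The hypothesis in \cite{OT} that $E_2$ be the largest of the three sets is not needed. Since $\Lambda_L$ is symmetric in $f_2$ and $f_3$, the two theorems cover (\ref{hexagon}).

We view $\Lambda_L$ as a linear operator acting on $f_3$, whose symbol is a Carleson type sum formed from $f_1$. The key step is Lemma \ref{symbol}: the $L^2$ norm of the operator is at most the supremum of the symbol. We are not aware of an earlier occurrence of this lemma. It takes the place of the trilinear tree estimate, of all tree selection for $f_2$ and $f_3$, and of the BMO bounds for the counting function in \cite{OT}.

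The other ideas are known. Lemma \ref{multi} uses the multi-frequency Calder\'on--Zygmund decomposition of Nazarov, Oberlin and Thiele \cite{NOT}, whose Walsh version appears in \cite{OT,KTZ}. Our bound for the symbol follows the pointwise proof of the Walsh--Carleson theorem presented by Demeter \cite[Section 4]{D}, with the single bitile size that goes back to Thiele. The local count of trees below $L^2$ is in the spirit of Di Plinio and Ou \cite{DO}. The final iteration is the usual one for sparse bounds, as in \cite{La} and, for the non-degenerate bilinear Hilbert transform, \cite{CDO}. The prospect of a uniform sparse bound in the continuous setting is raised in \cite{UW}.

Beyond the facts on wave packets above, we quote only three classical results. Let $[f]_{r,I}=(|I|^{-1}\int_I|f|^r)^{1/r}$, let $M_rf(x)$ be the supremum of $[f]_{r,I}$ over dyadic $I\ni x$, and let $M=M_1$. Let $h_I$ be the $L^2$ normalized Haar function, positive on the left half of $I$.
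\begin{itemize}
\item The maximal theorem: $|\{Mf>t\}|\le\|f\|_1/t$, and $M_r$ is bounded on $L^p$ for $p>r$.
\item Paley's inequality (see \cite{Bu}): $\|\sum_I\epsilon_I\ip{u}{h_I}h_I\|_q\le C_q\|u\|_q$ if $|\epsilon_I|\le1$ and $1<q<\infty$.
\item Marcinkiewicz interpolation: a linear operator with weak $L^1$ bound $A_1$ and $L^2$ bound $A_2$ has $L^s$ norm at most $C_sA_1^{2/s-1}A_2^{2-2/s}$ for $1<s\le2$.
\end{itemize}

Section \ref{trees} contains two estimates for the linear operator and two lemmas on trees. Section \ref{proof} combines them into a sparse bound, from which both theorems follow.

\section{Symbols and Trees}\label{trees}

We may take all functions and coefficients to be real. We may also assume that only finitely many $c_P$ are nonzero: as the signs are arbitrary, this case bounds the sum of the absolute values of all terms of $\Lambda_L$.

For dyadic rectangles of equal area, $P\le P'$ means that $I_P\subset I_{P'}$ and $\omega_{P'}\subset\omega_P$. Two such rectangles intersect exactly when they are comparable. From (\ref{recursion}) we have
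\begin{equation}\label{packets}
\w_{P_d}w_{P_u}=h_{I_P},\qquad\text{and}\qquad \w_p=\pm\w_{p'}\ \text{ on $I_{p'}$ for tiles $p'\le p$},
\end{equation}
where the sign is constant on $I_{p'}$.

Fix $f_1$ and put $b_P=c_P\ip{f_1}{w_{P_u}}$. To a finite set $\bP$ of bitiles we attach an operator and a symbol,
$$B_\bP\, g=\sum_{P\in\bP}b_Ph_{I_P}\Pi_{2^LP_d}\,g,\qquad
\sigma_\bP(x,\xi)=\sum_{P\in\bP}b_Ph_{I_P}(x)1_{\omega_{P_d}}(\xi).$$
If $R,R'$ are the left and right halves of $P_d$, then $2^LR$ and $2^LR'$ have area at least one, and
\begin{equation}\label{halves}
h_{I_P}\Pi_{2^LP_d}=|I_P|^{-1/2}(\Pi_{2^LR}-\Pi_{2^LR'}).
\end{equation}
Thus $B_\bP$ is self-adjoint, and multiplication by $h_{I_P}$ commutes with $\Pi_{2^LP_d}$. By (\ref{packets}), the bitiles of $\bP$ contribute exactly $\ip{B_\bP f_3}{f_2}$ to $\Lambda_L(f_1,f_2,f_3)$.

\begin{lemma}[{\bf Symbol Estimate}]\label{symbol}
We have $\|B_\bP\|_{2\to2}\le\|\sigma_\bP\|_\infty$.
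\end{lemma}

\begin{proof}
Let $R$ run over the dyadic rectangles of area $1/2$. By (\ref{halves}) there are real numbers $a_R$, finitely many of them nonzero, with
$$B_\bP=\sum_Ra_R\Pi_{2^LR},\qquad \sigma_\bP=\sum_Ra_R1_R .$$
Fix $g\in L^2$ and put $\mu(S)=\|\Pi_{2^LS}\,g\|_2^2\ge0$, so that $\ip{B_\bP g}{g}=\sum_Ra_R\mu(R)$. For every tile $p$,
$$\mu(p_u)+\mu(p_d)=\mu(p)=\mu(p_{\rm left})+\mu(p_{\rm right}).$$
Define
$$\sigma_k=\sum_{|I_R|\ge2^k}a_R1_R,\qquad V_k=\sum_{|I_R|=2^k}\mu(R)\sup_R\sigma_k .$$
On a tile $p$ with $|I_p|=2^{k+1}$, the function $\sigma_{k+1}$ does not depend on $x$. Hence
$$\sum_{R\in\{p_u,p_d\}}\mu(R)\sup_R\sigma_{k+1}\le\mu(p)\sup_p\sigma_{k+1}
=\sum_{R\in\{p_{\rm left},p_{\rm right}\}}\mu(R)\sup_R\sigma_{k+1}.$$
Sum over all such $p$. Since $\sigma_{k+1}=\sigma_k-a_R$ on a rectangle $R$ with $|I_R|=2^k$, we get
$$V_{k+1}\le V_k-\sum_{|I_R|=2^k}a_R\mu(R).$$
For large $k$ we have $V_k=0$. For very negative $k$ we have $\sigma_k=\sigma_\bP$, and so $V_k\le\|\sigma_\bP\|_\infty\|g\|_2^2$ by orthogonality. Adding the inequalities gives $\ip{B_\bP g}{g}\le\|\sigma_\bP\|_\infty\|g\|_2^2$. The same argument applies to $-B_\bP$, and the lemma follows by self-adjointness.
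\end{proof}

\begin{lemma}[{\bf Multi-frequency Estimate}]\label{multi}
Let $A>0$ and $n\ge1$, and assume $\|\sigma_\bP\|_\infty\le A$. Suppose that for every $x$ there is a set $\Xi(x)$ of at most $n$ points which meets $\omega_P$ for all $P\in\bP$ with $x\in I_P$. Then
$$\|B_\bP\|_{s\to s}\le C_sAn^{1/s-1/2},\qquad 1<s\le2 .$$
\end{lemma}

\begin{proof}
By Lemma \ref{symbol} and interpolation, it suffices to prove a weak $L^1$ bound with constant $3A\sqrt n$. Given $g\in L^1$ and $t>0$, put $\tau=t/(A\sqrt n)$. Let $J$ run over the maximal dyadic intervals with $[g]_{1,J}>\tau$, and let $\Omega$ be their union. Choose $x_J\in J$, and let $\bp_J$ consist of the tiles $J\times\omega$ for which $\omega$ meets $2^L\Xi(x_J)$. There are at most $n$ of them. Define $\tilde g=g$ outside $\Omega$, and $\tilde g=\sum_{p\in\bp_J}\ip{g}{w_p}w_p$ on $J$. We have $|g|\le\tau$ almost everywhere outside $\Omega$, and
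$$\int_J|\tilde g|^2\le n\,[g]_{1,J}\int_J|g|\le2n\tau\int_J|g| .$$
Therefore $\|\tilde g\|_2^2\le2n\tau\|g\|_1$.

We claim that $B_\bP g=B_\bP\tilde g$ outside $\Omega$. For $P\in\bP$, partition $2^LP_d$ into tiles $p=I_p\times2^L\omega_{P_d}$. It is enough to show that $\ip{g-\tilde g}{w_p}=0$ when $I_p\not\subset\Omega$. Any $J$ meeting such an $I_p$ is strictly contained in it. Let $p'\le p$ be the tile with time interval $J$. Then $\omega_{p'}$ strictly contains $2^L\omega_{P_d}$, so it contains $2^L\omega_P$. Since $x_J\in I_P$, it follows that $p'\in\bp_J$. By (\ref{packets}) we get $\int_J(g-\tilde g)w_p=0$, which proves the claim. Now Lemma \ref{symbol} gives
$$|\{|B_\bP g|>t\}|\le|\Omega|+\frac{A^2\|\tilde g\|_2^2}{t^2}
\le\Big(\frac1\tau+\frac{2A^2n\tau}{t^2}\Big)\|g\|_1=\frac{3A\sqrt n}{t}\|g\|_1 .$$
This is the required weak type bound.
\end{proof}

The parameter $L$ and the functions $f_2,f_3$ play no role in the rest of this section. Write $\E_Ju$ for the mean of $u$ over $J$. If $J'$ is a half of a dyadic interval $J$, then
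\begin{equation}\label{telescope}
\ip{u}{h_J}h_J=\E_{J'}u-\E_Ju\quad\text{on }J'.
\end{equation}
For a bitile $P$, and $p\in\{P_{\rm left},P_{\rm right}\}$, we have
\begin{equation}\label{projection}
|\Pi_Pf|=|\E_{I_p}(f\w_p)|\le2[f]_{1,I_P}\quad\text{on }I_p .
\end{equation}
Put $\size(P)=\|\Pi_Pf_1\|_\infty$, and note that
\begin{equation}\label{oneterm}
|b_Ph_{I_P}|\le|I_P|^{-1/2}\|\Pi_Pf_1\|_2\le\size(P).
\end{equation}
A set of bitiles is convex if it contains every bitile that lies, in the order $\le$, between two of its members. A tree is a finite convex set of bitiles with a greatest element, called its top.

\begin{lemma}[{\bf Tree Estimate}]\label{treelemma}
Let $T$ be a tree with top $Q$, and let
$$\phi_T=\sum_{P\in T:\ P_d\le Q_d}b_Ph_{I_P}.$$
Then $\|M\phi_T\|_q\le C_q|I_Q|^{1/q}\max_{P\in T}\size(P)$ for $1<q<\infty$.
\end{lemma}

\begin{proof}
Let $\lambda$ denote the maximum. Distinct bitiles of $T$ have distinct time intervals. Put
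$$v=f_1\w_{Q_d},\qquad u=\sum_{P\in T}\ip{v}{h_{I_P}}h_{I_P}.$$
For $P\in T$ we have $P_{\rm left},P_{\rm right}\le Q_d$. So (\ref{packets}) and (\ref{projection}) show that the mean of $v$ over either half of $I_P$ has modulus at most $\lambda$. By convexity and (\ref{telescope}), the sum defining $u$ telescopes at each point of $I_Q$ to such a mean minus $\E_{I_Q}v$. Hence $|u|\le2\lambda1_{I_Q}$.

If $P_d\le Q_d$, then (\ref{packets}) gives $\ip{v}{h_{I_P}}=\pm\ip{f_1}{w_{P_u}}$. Thus $\phi_T$ is obtained from $u$ by multiplying its Haar coefficients by numbers in $[-1,1]$. Paley's inequality and the maximal theorem complete the proof.
\end{proof}

\begin{lemma}[{\bf Tree Selection}]\label{selection}
Let $1<r\le2$ and $r'=r/(r-1)$. Let $\bP$ be a finite convex set of bitiles with $I_P\subset I$ and $[f_1]_{r,I_P}\le1$ for all $P\in\bP$. Then $\bP$ can be partitioned into a set on which $b_P=0$ and convex sets $\bP_k$, $k\ge0$, such that $\size(P)\le2^{1-k}$ on $\bP_k$ and the set $\bQ_k$ of maximal elements of $\bP_k$ satisfies
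$$\sum_{Q\in\bQ_k}|I_Q|\le C2^{kr'}\int_I|f_1|^r .$$
\end{lemma}

\begin{proof}
Let $\size^*(P)$ be the maximum of $\size(P')$ over $P'\in\bP$ with $P'\ge P$. It is at most $2$ by (\ref{projection}), and it vanishes only if $b_P=0$. Since $\size^*$ is monotone, the sets
$$\bP_k=\{P\in\bP:2^{-k}<\size^*(P)\le2^{1-k}\}$$
are convex. The bitiles $Q\in\bQ_k$ are incomparable, hence pairwise disjoint. Each has $\size(Q)>2^{-k}$, because a bitile attaining $\size^*(Q)$ lies in $\bP_k$ and must therefore equal $Q$.

Define $t$ by $t^{1-r}=2^{-k-2}$, and let $g=f_11_{I\cap\{|f_1|\le t\}}$. On $I$ we have $|f_1-g|\le t^{1-r}|f_1|^r$, so $\|\Pi_Q(f_1-g)\|_\infty\le2^{-k-1}$ by (\ref{projection}). Thus $|\Pi_Qg|>2^{-k-1}$ on one half of $I_Q$. Orthogonality now gives
$$\sum_{Q\in\bQ_k}|I_Q|\le2^{2k+3}\|g\|_2^2\le2^{2k+3}\,t^{2-r}\int_I|f_1|^r .$$
Since $2+(2-r)/(r-1)=r'$, this is the asserted bound.
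\end{proof}

\section{Proof of the Main Theorems}\label{proof}

We first bound the operator on one interval, after removing an exceptional set, and then iterate. Both propositions assume that $f_1$ is locally in $L^r$ and that
\begin{equation}\label{rs}
1<r,s\le2,\qquad 1/r+1/s<3/2 .
\end{equation}
For a dyadic interval $I$ and $F\subset I$, let $\bP(I,F)$ be the set of bitiles $P\subset I\times[0,2^N)$ with $I_P\not\subset F$. This set is finite and convex.

\begin{proposition}[{\bf Local Bound}]\label{local}
Every dyadic interval $I$ has a subset $F$ with $|F|\le|I|/2$ such that
$$\|B_{\bP(I,F)}\|_{s\to s}\le C[f_1]_{r,I}.$$
\end{proposition}

\begin{proof}
If $[f_1]_{r,I}=0$, take $F=\emptyset$. Otherwise normalize $[f_1]_{r,I}^r=1/4$. The set $F_0=\{x\in I:M(|f_1|^r1_I)(x)>1\}$ has measure at most $|I|/4$. Apply Lemma \ref{selection} to $\bP(I,F_0)$. For $Q\in\bQ_k$, let $\phi_Q$ be the function of Lemma \ref{treelemma} for the tree $\{P\in\bP_k:P\le Q\}$. These trees are allowed to overlap. Put $n_k=\sum_{Q\in\bQ_k}1_{I_Q}$.

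Condition (\ref{rs}) says that $r'(1/s-1/2)<1$, so we can fix $\epsilon>0$ with
$$\delta:=1-\epsilon-(r'+\epsilon)(1/s-1/2)>0 .$$
For a constant $K\ge1$, let $F$ be the union of $F_0$ and all the sets
$$\{n_k>K2^{k(r'+\epsilon)}\},\qquad I\cap\{M\phi_Q>K2^{-k(1-\epsilon)}\},\qquad k\ge0,\ Q\in\bQ_k .$$
By Chebyshev's inequality, Lemma \ref{selection}, and Lemma \ref{treelemma} with $q=1+r'/\epsilon$,
$$|F|\le\frac{|I|}4+C|I|\sum_{k\ge0}\big(K^{-1}2^{-k\epsilon}+K^{-q}2^{kr'-k\epsilon q}\big)\le\frac{|I|}2$$
once $K$ is large enough in terms of $r$ and $s$. We verify the hypotheses of Lemma \ref{multi} for $\bP_k'=\{P\in\bP_k:I_P\not\subset F\}$.

\emph{The number of frequencies.} Fix $x$. The time intervals of $\bP_k'$ that contain $x$, if there are any, are nested, so they share a point $y\notin F$. Each of the corresponding bitiles lies below some $Q\in\bQ_k$ with $y\in I_Q$. Form $\Xi(x)$ by taking one point of $\omega_Q$ for each such $Q$. It has at most $n_k(y)\le K2^{k(r'+\epsilon)}$ elements.

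\emph{The symbol.} Fix $(x,\xi)$. The bitiles $P\in\bP_k'$ with $(x,\xi)\in P_d$ form a chain, which we may assume to be nonempty. Let $P^-$ and $P^+$ be its least and greatest elements, and choose $Q\in\bQ_k$ with $P^+\le Q$. Consider any $P\in\bP_k$ with $I_{P^-}\subset I_P\subsetneq I_{P^+}$. It belongs to $\bP_k'$, and $\omega_{P_d}$ either contains $\omega_{P^+}$ or is disjoint from it. As $\omega_{P^+}$ contains both $\xi$ and $\omega_{Q_d}$, we have $\xi\in\omega_{P_d}$ if and only if $P_d\le Q_d$, and in that case $P\le Q$. Consequently
$$\sigma_{\bP_k'}(x,\xi)=b_{P^+}h_{I_{P^+}}(x)+\sum_{I_{P^-}\subset J\subsetneq I_{P^+}}\ip{\phi_Q}{h_J}h_J(x).$$
By (\ref{telescope}), the last sum is the difference of the means of $\phi_Q$ over a half of $I_{P^-}$ and over a half of $I_{P^+}$. Neither $I_{P^-}$ nor $I_{P^+}$ is contained in $F$, so each mean has modulus at most $2K2^{-k(1-\epsilon)}$. Together with (\ref{oneterm}), this shows that $\|\sigma_{\bP_k'}\|_\infty\le6K2^{-k(1-\epsilon)}$.

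Lemma \ref{multi} now gives $\|B_{\bP_k'}\|_{s\to s}\le C2^{-k\delta}$. Since $B_{\bP(I,F)}=\sum_{k\ge0}B_{\bP_k'}$, the proposition follows.
\end{proof}

\begin{proposition}[{\bf Sparse Bound}]\label{sparse}
Given $f_1$, there is a finite family $\bI$ of dyadic intervals with pairwise disjoint major subsets such that, for all $f_2$ and $f_3$,
$$|\Lambda_L(f_1,f_2,f_3)|\le C\sum_{I\in\bI}|I|\,[f_1]_{r,I}[f_2]_{s',I}[f_3]_{s,I}.$$
\end{proposition}

\begin{proof}
Start by selecting a dyadic interval that contains $I_P$ for all $P$ with $c_P\ne0$. Whenever $I$ has been selected, let $F_I$ be the set from Proposition \ref{local}, and select the maximal dyadic intervals contained in $F_I$. Lengths decrease by a factor of at least two at each step. Intervals shorter than $2^{-N}$ contain no time interval of a bitile in the strip, and we discard them. This produces a finite family $\bI$.

The sets $I\setminus F_I$ are pairwise disjoint major subsets, and each bitile with $c_P\ne0$ lies in exactly one of the sets $\bP(I,F_I)$. Hence
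$$\Lambda_L(f_1,f_2,f_3)=\sum_{I\in\bI}\ip{B_{\bP(I,F_I)}(f_31_I)}{f_21_I}.$$
It remains to apply H\"older's inequality and Proposition \ref{local} to each term.
\end{proof}

Now consider a point of (\ref{hexagon}) with $\alpha_2<1/2$. Then
$$\max(\alpha_1,\tfrac12)+\max(\alpha_3,\tfrac12)<\tfrac32,\qquad \max(\alpha_3,\tfrac12)<1-\alpha_2 .$$
Taking $1/r$ and $1/s$ slightly larger than these two maxima, we obtain (\ref{rs}) together with
\begin{equation}\label{choice}
1/r>\alpha_1,\qquad 1/s'>\alpha_2,\qquad 1/s>\alpha_3 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\alpha_j=1/p_j$. By symmetry we may assume $\alpha_2\le\alpha_3$, so that $\alpha_2<1/2$. Proposition \ref{sparse} and the disjointness of the major subsets give
$$|\Lambda_L(f_1,f_2,f_3)|\le C\int M_rf_1\,M_{s'}f_2\,M_sf_3\,dx .$$
By (\ref{choice}), H\"older's inequality and the maximal theorem finish the proof.
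\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The set
$$E_2'=E_2\setminus\{M1_{E_1}>2|E_1|/|E_2|\}$$
is major in $E_2$. Only intervals $I$ that meet $E_2'$ contribute in Proposition \ref{sparse}. For these we have $[f_2]_{s',I}\le1$ and, since $\alpha_2\le0$,
$$[f_1]_{r,I}\le[1_{E_1}]_{1,I}^{1/r}\le(2|E_1|/|E_2|)^{-\alpha_2}\,[1_{E_1}]_{1,I}^{1/r+\alpha_2}.$$
By (\ref{choice}) we have $1/r+\alpha_2>1-\alpha_3>0$ and $1/s>\alpha_3$. Using the disjoint major subsets, H\"older's inequality with exponents $1/(1-\alpha_3)$ and $1/\alpha_3$, and the maximal theorem, we conclude that
\begin{align*}
|\Lambda_L(f_1,f_2,f_3)|&\le C(|E_1|/|E_2|)^{-\alpha_2}\int(M1_{E_1})^{1/r+\alpha_2}(M1_{E_3})^{1/s}\,dx\\
&\le C(|E_1|/|E_2|)^{-\alpha_2}|E_1|^{1-\alpha_3}|E_3|^{\alpha_3}.
\end{align*}
The last expression equals $C|E_1|^{\alpha_1}|E_2|^{\alpha_2}|E_3|^{\alpha_3}$.
\end{proof}

\end{document}
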